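\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Rotating convection without vertical dissipation]
{Sharp well-posedness and non-uniqueness for a rapidly rotating convection model without vertical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional reduced model of rapidly rotating convection in tall columns, with horizontal dissipation $(-\Delta_h)^\alpha$, $\alpha\ge1$, no vertical dissipation and no external force. The model is globally well-posed for finite-energy velocities if $\alpha\ge5/2$, and uniqueness fails for every smaller $\alpha$. In the physical case $\alpha=1$, it is locally well-posed when the velocity has more than $3/2$ horizontal derivatives in $L^2$, and no vertical derivative is needed. Below $3/2$, each initial velocity in a dense set gives rise to a continuum of solutions satisfying the energy identity.
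\end{abstract}

\section{Introduction}\label{S1}
\subsection{The model}
Julien, Knobloch and their collaborators \cite{JK,SJKW} reduced rapidly rotating Rayleigh--B\'enard convection in tall columns to a system in which diffusion acts only horizontally. We take this system in the form studied by Cao, Guo and Titi \cite{CGT}, and allow a dissipation exponent $\alpha\ge1$:
\begin{align}
&\partial_t w+\mathbf u\cdot\nabla_h w-\partial_z\phi=\Gamma\theta-\nu\Lambda^{2\alpha}w,\label{m1}\\
&\partial_t\omega+\mathbf u\cdot\nabla_h\omega-\partial_z w=-\nu\Lambda^{2\alpha}\omega,\label{m2}\\
&\partial_t\theta+\mathbf u\cdot\nabla_h\theta+w\,\overline{w\theta}=-\kappa\Lambda^{2\alpha}\theta,\label{m3}\\
&\mathbf u=(\partial_2\phi,-\partial_1\phi),\qquad \omega=-\Delta_h\phi .\label{m4}
\end{align}
Here $(x,z)=(x_1,x_2,z)$ ranges over the periodic box $\Omega=[0,L]^2\times[0,1]$. The operators $\nabla_h$, $\Delta_h$ and $\Lambda=(-\Delta_h)^{1/2}$ act in $x$, and a bar denotes the mean in $x$. The velocity $(\mathbf u,w)$ and the temperature fluctuation $\theta$ have zero horizontal mean. The constants $\nu=1/Re>0$, $\kappa=1/Pe>0$ and $\Gamma$ are arbitrary. The physical model is the case $\alpha=1$.

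Cao, Guo and Titi \cite{CGT} proved global well-posedness in $H^1$ for $\alpha=1$ after adding an artificial vertical dissipation $\epsilon^2\partial_{zz}\phi$ to \eqref{m2}. They did the same for a Hasegawa--Mima model in \cite{CGT1}, and they treated the limit of infinite Prandtl number in \cite{CGT2,CGT3}. Well-posedness of the unregularized system at finite Prandtl number is posed as an open problem in \cite{CGT,CGT3}. The obstacle named there is that $\partial_z\phi$ and $\partial_zw$ contain a derivative which the viscosity does not control.

This paper determines when \eqref{m1}--\eqref{m4} is well-posed for velocities of finite energy. For $\theta=0$, the equations on $\R^3$ are invariant under
\begin{equation}\label{scaling}
(\mathbf u,w)\mapsto N^{2\alpha-1}(\mathbf u,w)(Nx,N^{2\alpha+1}z,N^{2\alpha}t).
\end{equation}
This map multiplies the $L^2$ norm by $N^{-s_c}$, where
$$s_c=\tfrac52-\alpha .$$
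We show that $s_c$ horizontal derivatives is exactly the threshold between well-posedness and non-uniqueness. In particular, $\alpha=5/2$ plays the part of the exponent $5/4$ of J.-L.~Lions \cite{Lions}, and the physical model is ill-posed in the energy class. We do not decide whether smooth solutions can blow up when $\alpha<5/2$.

The positive result makes use of the terms $\partial_z\phi$ and $\partial_zw$. They carry each horizontal Fourier mode up or down with speed $1/|k|$, and two waves with the same speed do not interact. The system can therefore be estimated along characteristics, as in Tartar's theory of one-dimensional semilinear systems \cite{Tartar}. The algebra behind this is the helical decomposition of Waleffe \cite{Waleffe}.

The negative result follows the program of Jia and \v Sver\'ak \cite{JS}, which derives non-uniqueness from the instability of a self-similar solution. Vishik \cite{Vishik} and Albritton, Bru\'e and Colombo \cite{ABC} carried it out with an external force. For the unforced Navier--Stokes equations on $\R^3$ there is a computer-assisted proof by Hou, Wang and Yang \cite{HWY} and an analytic one by Hou, Qin, Song and Zhang \cite{HQSZ}. Buckmaster, Coiculescu and Li \cite{BCL} use a Floquet mode of a discretely self-similar flow. In the plane, numerical evidence is given in \cite{AGKR}.

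Like \cite{HQSZ}, we start from a nested array of swirls, but the instability is a different one. Our vortex oscillates rapidly in $\log r$, and it is unstable through the long-wave mechanism of Meshalkin and Sinai \cite{MS}. We detect this by homogenizing the Rayleigh equation, an idea used for shear flows in \cite{BFY}. The vertical waves then enter a second time, since they supply the compactness that vertical viscosity would otherwise provide.

The remainder of section \ref{S1} contains the notation and the theorems, and section \ref{S2} collects the estimates. Well-posedness is proved in section \ref{S3}. We construct an unstable planar vortex in section \ref{S4}, localize it vertically in section \ref{S5}, and deduce non-uniqueness in section \ref{S6}.

\subsection{Preliminaries}
We write $\|\cdot\|$ for the spatial $L^2$ norm and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. The subscript $h$ refers to the horizontal variable. The space $H^s_h$ consists of the functions on $\Omega$ with zero horizontal mean and $\|\Lambda^sf\|<\infty$; it involves no derivative in $z$. Implicit constants may depend on $\alpha,s,L,\nu,\kappa,\Gamma$.

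Put $b=\Lambda\phi$ and $v=(w,b)$. The velocity $\vec v=(\mathbf u,w)$ is obtained from $v$ by Riesz transforms, and $\|\vec v\|=\|v\|$. Equations \eqref{m1}--\eqref{m2} read
\begin{equation}\label{veq}
\partial_tv+\mathcal W\partial_zv+\nu\Lambda^{2\alpha}v+B(v,v)=(\Gamma\theta,0),\qquad \mathcal W(w,b)=-\Lambda^{-1}(b,w),
\end{equation}
where $B$ is the symmetric bilinear map with
$$B(v,v)=\big(\nabla_h\cdot(\mathbf uw),\ \Lambda^{-1}\nabla_h\times\nabla_h\cdot(\mathbf u\otimes\mathbf u)\big)=:\mathcal D(\vec v\otimes\vec v).$$
The operator $\mathcal D$ is a horizontal Fourier multiplier of order one. Hence
\begin{equation}\label{Bbound}
\|\Lambda^{-1}B(U,v)\|\lesssim\|\vec U\|_\infty\|v\|.
\end{equation}

A \emph{mode} is a wave vector $k\in\frac{2\pi}L\Z^2\setminus\{0\}$ together with a sign $\sigma=\pm1$. We denote it simply by $k$, and set
$$\ell_k=\sigma|k|,\qquad v_k(z,t)=\big(\hat w(k,z,t)-\sigma\hat b(k,z,t)\big)/\sqrt2 .$$
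Sums over modes include the signs. On the mode $k$, the linear part of \eqref{veq} is $\partial_t+\ell_k^{-1}\partial_z+\nu|k|^{2\alpha}$. The functions $\hat w$, $\hat\phi$, $\hat\omega$ are the sums over $\sigma$ of $v_k/\sqrt2$, $-v_k/(\sqrt2\ell_k)$, $-\ell_kv_k/\sqrt2$. It follows that
$$B(v,v)_k=-\frac1{2\sqrt2}\sum_{p+q=k}(p\times q)\frac{\ell_k+\ell_q}{\ell_k\ell_p}v_pv_q .$$
Symmetrizing in $p$ and $q$, we obtain
\begin{equation}\label{null}
B(g,h)_k=\sum_{p+q=k}c_{kpq}(\ell_p-\ell_q)g_ph_q,\qquad
c_{kpq}=\frac{(p\times q)(\ell_k+\ell_p+\ell_q)}{4\sqrt2\,\ell_k\ell_p\ell_q}.
\end{equation}
Since $|p\times q|$ is at most the product of any two of $|k|,|p|,|q|$, we have $|c_{kpq}|\le1$.

For a compact time interval $I$, define
$$v_k^*(y)=\sup_{t\in I}|v_k(y+t/\ell_k,t)|,\qquad X_k(v)=\|v_k^*\|_{L^2(0,1)},\qquad D_k(v)=\|v_k\|_{L^2(I\times(0,1))},$$
$$\|v\|_{X^s}^2=\sum_k|k|^{2s}X_k(v)^2,\qquad \|v\|_{Y^s}^2=\|v\|_{X^s}^2+\sum_k|k|^{2s+2\alpha}D_k(v)^2 .$$
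Let $Y^s(I)$ be the Banach space of all $v\in C(I;H^s_h)$ for which this norm is finite. It is contained in $L^2(I;H_h^{s+\alpha})$. For the temperature we use
$$e_\theta(z)=\sup_{t\in I}\|\theta(\cdot,z,t)\|_{L^2_h}^2+\int_I\|\Lambda^\alpha\theta(\cdot,z,t)\|_{L^2_h}^2dt,\qquad \|\theta\|_E^2=\int_0^1e_\theta\,dz .$$

\subsection{Main results}
\begin{definition}
Let $v_0\in H^s_h$, and let $\theta_0\in L^\infty_zL^2_h$ have zero horizontal mean. A \emph{solution of class $Y^s$} on $[0,T]$ is a distributional solution $(v,\theta)$ of \eqref{m1}--\eqref{m4} with these initial values, such that $v\in Y^s([0,T])$, $\theta\in C([0,T];L^2)$ and $e_\theta\in L^\infty(0,1)$. It satisfies the \emph{energy identity} if, for all $t\in[0,T]$,
\begin{multline}\label{energy}
\tfrac12\big(\|v(t)\|^2+\|\theta(t)\|^2\big)+\int_0^t\big(\nu\|\Lambda^\alpha v\|^2+\kappa\|\Lambda^\alpha\theta\|^2+\|\overline{w\theta}\|^2\big)dt'\\
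=\tfrac12\big(\|v_0\|^2+\|\theta_0\|^2\big)+\Gamma\int_0^t(\theta,w)\,dt' .
\end{multline}
\end{definition}

The class $Y^0$ is a subclass of the Leray class. By \eqref{duh1} below, it contains every Leray-class velocity that solves \eqref{veq} and lies in $L^4(\Omega\times(0,T))$. In particular, it contains the strong solutions that are bounded in $H^1(\Omega)$.

Our first theorem gives well-posedness without vertical dissipation and without vertical regularity.

\begin{theorem}\label{T1}
Let $\alpha\ge1$ and
\begin{equation}\label{adm}
0\le s<2\alpha,\qquad s\ge s_c,\qquad\text{with } s>\tfrac32\ \text{ if }\alpha=1 .
\end{equation}
Let $v_0\in H^s_h$ and $\|\theta_0\|_{L^\infty_zL^2_h}\le K$.
\begin{enumerate}[(i)]
\item A solution of class $Y^s$ exists on some interval $[0,T]$.
\item On any interval $[0,T]$, a solution of class $Y^s$ is unique and satisfies \eqref{energy}. It is also stable: there is $C$ such that all data with $\|\theta_0'\|_{L^\infty_zL^2_h}\le K$ and
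$$d:=\|v_0'-v_0\|_{H^s_h}+\|\theta_0'-\theta_0\|\le1/C$$
have a solution on $[0,T]$, and $\|v'-v\|_{Y^s}+\|\theta'-\theta\|_E\le Cd$.
\item If $\alpha\ge5/2$, the solution of class $Y^0$ is global for every $v_0\in L^2$. If moreover $\vec v_0,\theta_0\in H^1(\Omega)$, then for every $T$ we have $\vec v,\theta\in L^\infty(0,T;H^1(\Omega))$ and $\Lambda^\alpha\vec v,\Lambda^\alpha\theta\in L^2(0,T;H^1(\Omega))$.
\end{enumerate}
\end{theorem}

The second theorem shows that neither $5/2$ nor $s_c$ can be lowered.

\begin{theorem}\label{T2}
Let $1\le\alpha<5/2$ and $0\le s<s_c$. There is a dense set of $v_0\in H^s_h$, each smooth away from one point of $\Omega$, with the following property. For every $\theta_0\in L^\infty_zL^2_h$, there are $T>0$ and a continuum of distinct solutions of class $Y^0$ on $[0,T]$ with data $(v_0,\theta_0)$. All of them satisfy \eqref{energy}, and they belong to $Y^2([\tau,T])$ for every $\tau\in(0,T)$.
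\end{theorem}

For $\alpha=1$ we may take $s=1$. Thus uniqueness fails in the physical model even when $\omega_0$ and $\nabla_hw_0$ are square integrable. Each of these solutions is also a limit of solutions of the regularized system.

\begin{corollary}\label{C}
Let $\alpha=1$, $\theta_0=0$, and let $v$ be any of the solutions in Theorem \ref{T2}. For every $T'<T$, $v$ is the limit in $C([0,T'];L^2)$ of strong solutions of the regularized system of \cite{CGT}, with parameters $\epsilon_n\to0$ and smooth initial data converging to $v_0$ in $L^2$.
\end{corollary}

\section{Auxiliary inequalities}\label{S2}
\subsection{Estimates along characteristics}
In this subsection $|I|\le\min\{1,\pi/L\}$. Let $\tilde X_q(h)$ be the supremum of $\|h_q^*\|_{L^2(J)}$ over all arcs $J$ of length $L|I|/\pi$, and put
$$\|h\|_{\tilde X^s}^2=\sum_q|q|^{2s}\tilde X_q(h)^2\le\|h\|_{X^s}^2 .$$
If $h\in Y^s(I_0)$, dominated convergence shows that
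\begin{equation}\label{small}
\|h\|_{\tilde X^s(I)}\to0\quad\text{as }|I|\to0,\text{ uniformly over }I\subset I_0 .
\end{equation}

Suppose $\ell_p\ne\ell_q$, and put $c=\ell_p^{-1}-\ell_q^{-1}$, so that $|c|\le L/\pi$. At $z=y+t/\ell_p$ we have $|g_ph_q|\le g_p^*(y)h_q^*(y+ct)$. We square this and integrate, first in $t$ and then in $y$, to get
\begin{equation}\label{bil}
\|g_ph_q\|_{L^2(I\times(0,1))}\le|\ell_p^{-1}-\ell_q^{-1}|^{-1/2}X_p(g)\tilde X_q(h).
\end{equation}
The factor $\ell_p-\ell_q$ in \eqref{null} cancels the singularity in \eqref{bil}. Indeed $|c|=|\ell_p-\ell_q|/(|p||q|)$, so for all $p$ and $q$,
\begin{equation}\label{bil2}
|\ell_p-\ell_q|\,\|g_ph_q\|_{L^2}\lesssim\max\{|p|,|q|\}\min\{|p|,|q|\}^{1/2}X_p(g)\tilde X_q(h).
\end{equation}

\begin{lemma}\label{Ltri}
Let $\mathcal T_s(f,g,h)=\sum_{p+q=k}|k|^{2s}|\ell_p-\ell_q|\int_I\int_0^1|f_kg_ph_q|\,dzdt$. Then, for $s$ as in \eqref{adm} and $N\ge1$,
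\begin{align}
\mathcal T_s(f,g,h)&\lesssim\|f\|_{Y^s}\|g\|_{Y^s}\|h\|_{\tilde X^s},\label{tri1}\\
\mathcal T_0(v,v,v)&\lesssim\|\Lambda^{5/2}v\|_{L^2(I\times\Omega)}\|v\|_{X^0}^2,\label{tri2}\\
\|\la\Lambda/N\ra B(g,h)\|_{L^2(I\times\Omega)}&\lesssim N^{5/2}\|\la\Lambda/N\ra^2g\|_{X^0}\|\la\Lambda/N\ra^2h\|_{X^0}.\label{tri3}
\end{align}
\end{lemma}

\begin{proof}
Consider a triad with $\max\{|p|,|q|\}\approx R$, where $R$ is dyadic.

If $4|k|\ge\max\{|p|,|q|\}$, call the smaller of $p,q$ the low mode. By \eqref{bil2}, the term of $\mathcal T_0$ is
$$\lesssim R\,|\mathrm{low}|^{1/2}D_k(f)X_p(g)\tilde X_q(h).$$
Otherwise call $k$ the low mode. Then $|q|\ge3|k|$, so $|\ell_k^{-1}-\ell_q^{-1}|\gtrsim|k|^{-1}$. Applying \eqref{bil} to $f_kh_q$, we find that the term is
$$\lesssim R\,|\mathrm{low}|^{1/2}X_k(f)D_p(g)\tilde X_q(h).$$
In both cases the other two modes have size comparable to $R$, and one of them carries the norm $D$. Moreover $|k|^s|p|^{-s}|q|^{-s}\lesssim|\mathrm{low}|^{-s}$.

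We apply the Cauchy--Schwarz inequality to the two high modes and then to the low one. The triads of size $R$ contribute to $\mathcal T_s$ at most
$$R^{1-\alpha}\Big(\sum_{|j|\lesssim R}|j|^{1-2s}\Big)^{1/2}$$
times the three norms in \eqref{tri1}, two of which are restricted to frequencies comparable to $R$. This factor is bounded under \eqref{adm}, and summing over $R$ proves \eqref{tri1}. If $s=0$ and we keep the powers of $R$ with the norm $D$, the factor is $R\cdot R^{3/2}$. This proves \eqref{tri2}.

Finally, \eqref{tri3} follows from \eqref{bil2}, Young's convolution inequality and $\sum_p|p|\la p/N\ra^{-4}\lesssim N^3$.
\end{proof}

Let $f$ solve $\partial_tf+\mathcal W\partial_zf+\nu\Lambda^{2\alpha}f=G$ on $I=[t_0,t_1]$, with each $G_k\in L^1$. We write $f=\mathcal IG$ if $f(t_0)=0$. The energy identity along the characteristics of the mode $k$ gives
\begin{equation}\label{mode}
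X_k(f)^2+2\nu|k|^{2\alpha}D_k(f)^2\le2\|f_k(t_0)\|_{L^2}^2+4\int_I\int_0^1|G_kf_k|\,dzdt .
\end{equation}
Consequently
\begin{equation}\label{duh1}
\|f\|_{Y^s}\lesssim\|f(t_0)\|_{H^s_h}+\|\Lambda^{s-\alpha}G\|_{L^2(I\times\Omega)} .
\end{equation}
If $|I|\lesssim N^{-2\alpha}$, then $D_k\lesssim N^{-\alpha}X_k$, and \eqref{mode} also gives
\begin{equation}\label{duh2}
X_k(f)+N^\alpha\la k/N\ra^\alpha D_k(f)\lesssim\|f_k(t_0)\|_{L^2}+N^{-\alpha}\la k/N\ra^{-\alpha}\|G_k\|_{L^2}.
\end{equation}
Under \eqref{adm} we have
\begin{equation}\label{duh3}
\|\mathcal IB(g,h)\|_{Y^s}\lesssim\|g\|_{Y^s}\|h\|_{\tilde X^s}.
\end{equation}
To see this, suppose first that $g$ and $h$ have finitely many modes. Then the left side is finite by \eqref{bil2}, and \eqref{mode} and \eqref{tri1} give the bound. The general case follows by truncating the Fourier series.

\subsection{The temperature equation}
\begin{lemma}\label{Ltheta}
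Let $\vec v\in L^2(I\times(0,1);L^\infty_h)$ and $\|\theta_0\|_{L^\infty_zL^2_h}\le K$. Then \eqref{m3} has a unique solution $\theta=\theta[v]$ with $e_\theta\in L^\infty$. It belongs to $C(I;L^2)$, and for a.e. $z$,
\begin{equation}\label{thetaid}
\overline{\theta^2}(z,t)+2\int_{t_0}^t\big(\kappa\overline{|\Lambda^\alpha\theta|^2}+(\overline{w\theta})^2\big)dt'=\overline{\theta_0^2}(z).
\end{equation}
If $v',\theta_0'$ satisfy the same hypotheses, then
$$\|\theta-\theta'\|_E\lesssim\|\theta_0-\theta_0'\|+K\|\vec v-\vec v'\|_{L^2(I\times(0,1);L^\infty_h)} .$$
\end{lemma}

\begin{proof}
For a.e. fixed $z$, \eqref{m3} is a linear parabolic equation on the two-dimensional torus, with $\mathbf u,w\in L^2_tL^\infty_h$. Existence, uniqueness and \eqref{thetaid} are then standard; compare \cite{CGT}. The difference $\vartheta=\theta-\theta'$ solves
$$\partial_t\vartheta+\mathbf u\cdot\nabla_h\vartheta+w\overline{w\vartheta}+\kappa\Lambda^{2\alpha}\vartheta
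=-(\mathbf u-\mathbf u')\cdot\nabla_h\theta'-(w-w')\overline{w'\theta'}-w\,\overline{(w-w')\theta'} .$$
We test it with $\vartheta$ at fixed $z$. By \eqref{thetaid} for $\theta'$, the first two terms on the right have $L^1_tL^2_h$ norm $\lesssim K\|\vec v-\vec v'\|_{L^2_tL^\infty_h}$. The third contributes at most $L^2(\overline{w\vartheta})^2+CK^2\|w-w'\|_{L^2_h}^2$, and the first of these summands is absorbed on the left. Integration in $z$ completes the proof.
\end{proof}

\subsection{Two functional-analytic lemmas}
The first is an averaging lemma in the spirit of \cite{GLPS}.

\begin{lemma}\label{Lcomp}
Let $\Omega_n$ be $\R^3$ for all $n$, or a sequence of periodic boxes that exhausts $\R^3$. Let $\delta_n\in[0,1]$, and let $f_n$ be bounded in $L^\infty(I;L^2(\Omega_n))$. Suppose that
$$\Lambda f_n\quad\text{and}\quad\la\Lambda\ra^{-2\alpha}(\partial_t\pm\delta_n\Lambda^{-1}\partial_z)f_n$$
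are bounded in $L^2(I\times\Omega_n)$. Suppose also that either $\inf\delta_n>0$ or $\partial_zf_n$ is bounded in $L^2$. Then $f_n$ is precompact in $L^2_{\rm loc}(I\times\R^3)$.
\end{lemma}

\begin{proof}
After a cut-off near the ends of $I$, we may take $t\in\R$. Let $(\tau,k,m)$ be dual to $(t,x,z)$, and fix $1\ll K\ll R\ll R'$.

The frequencies $|k|>K$ contribute $O(1/K)$ to the $L^2$ norm. So do the frequencies $|m|>K$ when $\partial_zf_n$ is bounded. Among the remaining frequencies, those with $\big|\tau\pm\delta_nm/|k|\big|>R$ contribute $O(K^{2\alpha}/R)$.

Of the rest, those with $|\tau|>R'$ satisfy $\big||k|\pm\delta_nm/\tau\big|\le KR/R'$. For fixed $(\tau,m)$ this confines $k$ to an annulus of measure $O(K^2R/R')+o(1)$. On a periodic box, measure means the number of lattice points times the area of a lattice cell. By the Cauchy--Schwarz inequality in $k$ and Plancherel's theorem in $(t,z)$, this part has $L^2$ norm $\lesssim r(K^2R/R'+o(1))^{1/2}$ on the cylinder $|x|\le r$.

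What is left has bounded frequency in every variable, so it is locally precompact.
\end{proof}

The second lemma is a version of the persistence of exponential dichotomies \cite{Henry} in which the operators need not converge in norm. Consider bounded operators $M_n=F_n+C_n$ and $M=F+C$ on a separable complex Hilbert space $H$ such that
\begin{equation}\label{H}
\begin{gathered}
\|F_n\|\le1,\qquad F_n\to F\ \text{ and }\ F_n^*\to F^*\ \text{ strongly},\\
f_n\rightharpoonup f\ \Longrightarrow\ C_nf_n\to Cf .
\end{gathered}
\end{equation}
A subsequence argument shows that $C$ is compact and $\|C_n-C\|\to0$. Thus the spectrum of $M$ outside the closed unit disc consists of isolated eigenvalues of finite multiplicity.

\begin{lemma}\label{Ldich}
Assume \eqref{H}. Let $\rho>1$ be such that $M$ has no spectrum of modulus $\rho$, and let $P$ be the Riesz projection for the spectrum of modulus greater than $\rho$. There are $n_0$ and $K$ with the following property. For any indices $n_1,n_2,\ldots\ge n_0$, any $e\in PH$ and any $g_i\in H$ with $\sup_i\rho^i\|g_i\|<\infty$, the problem
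$$v_{i-1}=M_{n_i}v_i+g_i\quad(i\ge1),\qquad Pv_0=e$$
has a unique solution with $\sup_i\rho^i\|v_i\|<\infty$. This solution satisfies $\sup_i\rho^i\|v_i\|\le K(\|e\|+\sup_i\rho^i\|g_i\|)$.
\end{lemma}

\begin{proof}
Let $Q=1-P$ and $A_n=QM_nQ$. Since $P$ has finite rank, $M_n=MP+A_n+E_n$ with $\|E_n\|\to0$.

Fix $l$. Each term of $M_{n_1}\cdots M_{n_l}-F_{n_1}\cdots F_{n_l}$ contains a factor that converges in norm to a compact operator. The other factors converge strongly, together with their adjoints. Hence this difference tends in norm to $M^l-F^l$ as $\min n_i\to\infty$. Therefore
$$\|A_{n_1}\cdots A_{n_l}\|\le\|M^lQ\|+2\|Q\|^2+o(1).$$
Choose $\rho_1\in(1,\rho)$ larger than the spectral radius of $MQ$, and take first $l$ and then $n_0$ large. It follows that every product of $i$ operators $A_n$ with $n\ge n_0$ has norm $\lesssim\rho_1^i$. Also $\|(M|_{PH})^{-i}\|\lesssim\rho_2^{-i}$ for some $\rho_2>\rho$.

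If all the $E_n$ vanish, the unique solution is
$$Qv_i=\sum_{l>i}A_{n_{i+1}}\cdots A_{n_{l-1}}Qg_l,\qquad Pv_i=M^{-i}e-\sum_{1\le l\le i}M^{l-i-1}Pg_l,$$
and it obeys the estimate. After increasing $n_0$, the terms $E_n$ are absorbed by a Neumann series.
\end{proof}

\section{Existence, uniqueness and continuous dependence}\label{S3}
This section proves Theorem \ref{T1}. Since $s+\alpha\ge5/2$, the $Y^s$ norm of $v$ controls $\vec v$ in $L^2(I\times(0,1);L^\infty_h)$, so Lemma \ref{Ltheta} applies. Since $s-\alpha<\alpha$, interpolation and \eqref{duh1} give
\begin{equation}\label{buoy}
\|\mathcal I(\theta,0)\|_{Y^s}\lesssim|I|^\eta\|\theta\|_E\quad\text{for some }\eta>0 .
\end{equation}
Let $v^{\rm lin}$ be the solution of the linear equation with datum $v_0$. The solutions of class $Y^s$ are exactly the fixed points of
\begin{equation}\label{fix}
v\mapsto v^{\rm lin}-\mathcal IB(v,v)+\Gamma\,\mathcal I(\theta[v],0).
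\end{equation}

\subsection{Local existence}
We have $B(v,v)-B(v',v')=B(v-v',v+v')$. On the ball $\|v-v^{\rm lin}\|_{Y^s}\le r$, estimates \eqref{duh3} and \eqref{buoy} show that \eqref{fix} has Lipschitz constant
$$\lesssim\|v^{\rm lin}\|_{\tilde X^s}+r+K|I|^\eta .$$
It moves the center of the ball by $\lesssim\|v_0\|_{H^s_h}\|v^{\rm lin}\|_{\tilde X^s}+K|I|^\eta$. We fix $r$ small and then shrink $I$. By \eqref{small}, the map becomes a contraction of the ball, which proves (i).

The majorants of $v^{\rm lin}$ are translates of $|v_{0,k}|$. Hence the existence time is uniform over data whose modes are dominated, up to translation, by a fixed family of functions $m_k$ with $\sum_k|k|^{2s}\|m_k\|_{L^2}^2<\infty$.

\subsection{Uniqueness, stability and the energy identity}
Let $v$ be a solution on $[0,T]$. Divide $[0,T]$ into finitely many short intervals on which $\|v\|_{\tilde X^s}$ is small. On each of them, the difference $f=v'-v$ must solve
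$$f=f^{\rm lin}-\mathcal IB(f,2v+f)+\Gamma\,\mathcal I(\theta'[v+f]-\theta[v],0),$$
where $\theta'[\cdot]$ uses the primed initial temperature. By \eqref{duh3}, \eqref{buoy} and Lemma \ref{Ltheta}, the right side is a contraction on a small ball. Its fixed point is bounded by a constant times the difference of the data at the start of the interval. The bound $K$ is preserved by \eqref{thetaid}, so iteration proves stability. If $v'$ is a second solution with the same data, we adapt the partition to $v'$ as well, and the same estimate gives $f=0$.

By \eqref{tri2}, the series for $\int(B(v,v),v)\,dt$ converges absolutely. Its restriction to $|k|,|p|,|q|\le R$ vanishes for every $R$, because $\mathbf u$ is divergence free. Summing the energy identities of the modes and adding \eqref{thetaid}, we obtain \eqref{energy}. This proves (ii).

\subsection{Global existence}
Let $\alpha\ge5/2$ and $s=0$, and suppose that the maximal existence time $T_*$ is finite. By \eqref{energy}, $\|v(t)\|$ is bounded and $\Lambda^{5/2}v\in L^2((0,T_*)\times\Omega)$. On $I=[t_0,t]$ with $t<T_*$, estimates \eqref{mode} and \eqref{tri2} give
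$$\|v\|_{X^0}^2\le C+C\|\Lambda^{5/2}v\|_{L^2((t_0,T_*)\times\Omega)}\|v\|_{X^0}^2 .$$
If $t_0$ is close to $T_*$, the last term can be absorbed. Thus the majorants $v_k^*$, taken over all of $[t_0,T_*)$, satisfy $\sum_k\|v_k^*\|_{L^2}^2<\infty$. They dominate $v_k(t)$ up to translation. The existence time from $v(t)$ is therefore bounded below as $t\to T_*$, which is a contradiction.

Finally, let the data belong to $H^1(\Omega)$. The translate of the solution by a small vector $a\in\R^3$ is again a solution. By (ii), it differs from $(v,\theta)$ by $O(|a|)$ in $Y^0\times E$. This is the regularity stated in (iii). \qed

\section{An unstable self-similar vortex}\label{S4}
From now on $1\le\alpha<5/2$. In this section we work on $\R^2$, with polar coordinates $(r,\vartheta)$, and $\Gamma(\cdot)$ is Euler's function. For large $\beta$ and $A$, consider the radial flow whose stream function has Fourier transform
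\begin{equation}\label{vortex}
2\pi\beta^2A\,|k|^{2\alpha-4}\cos(\beta\log|k|)\,e^{-\nu t|k|^{2\alpha}} .
\end{equation}
Its angular velocity is $At^{-1}\Xi_\varsigma\big(r/(\beta t^{1/(2\alpha)})\big)$, where $\varsigma=-\frac\beta{2\alpha}\log t$ and
$$\Xi_\varsigma(r)=\frac\beta r\int_0^\infty k^{2\alpha-2}e^{-\nu k^{2\alpha}}\cos(\beta\log k+\varsigma)J_1(\beta kr)\,dk .$$
Let $G_\varsigma=2\Xi_\varsigma+r\Xi_\varsigma'$ be the corresponding vorticity. A dyadic decomposition in $k$ writes $\Xi_\varsigma$ as a sum of dilates of radial Schwartz functions with summable amplitudes. Hence, for fixed $\beta$, each $(r\partial_r)^l\Xi_\varsigma$ is bounded, and $rG_\varsigma'$ tends to zero at $r=0$ and at $r=\infty$.

\subsection{The profile for large $\beta$}
\begin{lemma}\label{Lprofile}
Let $f(r)=r^{-2\alpha}e^{-\nu r^{-2\alpha}}$. There are real numbers $\varsigma_\beta$ such that, as $\beta\to\infty$,
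$$\Xi_\varsigma(r)-f(r)\cos(\beta\log r-\varsigma-\varsigma_\beta)\to0\quad\text{uniformly in $r$ and $\varsigma$.}$$
\end{lemma}

\begin{proof}
Write $\Xi_\varsigma=\operatorname{Re}(e^{i\varsigma}Z)$, where $Z$ is the same integral with $k^{i\beta}$ in place of the cosine. The Mellin transform of $f$ is
$$\tilde f(\xi)=(2\alpha)^{-1}\nu^{\xi/(2\alpha)-1}\Gamma\big(1-\tfrac\xi{2\alpha}\big).$$
It is analytic for $\operatorname{Re}\xi<2\alpha$ and decays exponentially on vertical lines. We have
$$k^{2\alpha-2}e^{-\nu k^{2\alpha}}=k^{-2}f(1/k)=\frac1{2\pi i}\int_{\operatorname{Re}\xi=1}\tilde f(\xi)k^{\xi-2}d\xi .$$
Weber's formula $\int_0^\infty k^aJ_1(k)dk=2^a\Gamma(1+\frac a2)/\Gamma(1-\frac a2)$ holds, with absolute convergence, for $\operatorname{Re}a=-1$. It gives
$$Z(r)=\frac{r^{-i\beta}}{2\pi i}\int_{\operatorname{Re}\xi=1}\tilde f(\xi)r^{-\xi}H(\xi)\,d\xi,\qquad
H(\xi)=\Big(\frac2\beta\Big)^{\xi-2+i\beta}\frac{\Gamma(\frac{\xi+i\beta}2)}{\Gamma(2-\frac{\xi+i\beta}2)} .$$
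By Stirling's formula, $|H(0)|\to1$ and $H(\xi)/H(0)\to1$ for each fixed $\xi$. On the lines $\operatorname{Re}\xi=\pm1$, the identity $\Gamma(a+1)=a\Gamma(a)$ gives $|H(\xi)|\lesssim\la\xi\ra^3$, uniformly in $\beta\ge1$.

For $r\ge1$, dominated convergence now yields $Z(r)=H(0)r^{-i\beta}f(r)+o(1)$ uniformly. For $r\le1$ we first move the contour to $\operatorname{Re}\xi=-1$. The only pole crossed is $\xi=-i\beta$, and it contributes $O(\beta^2|\tilde f(-i\beta)|)=o(1)$. Take $\varsigma_\beta=\arg H(0)$.
\end{proof}

\subsection{Inviscid instability}
For an integer $n\ge2$, let $L^2_n\subset L^2(\R^2)$ consist of the functions $\zeta(r)e^{in\vartheta}$. On this space the linearized Euler operator is
$$\mathcal L_\varsigma\zeta=-in\,\Xi_\varsigma\zeta-in\,r^{-1}G_\varsigma'\psi,\qquad\psi=(-\Delta)^{-1}\zeta .$$
In the variable $y=\log r$, the norm of $\zeta$ is that of $r\zeta$ in $L^2(dy)$, and $(n^2-(\partial_y+1)^2)(\psi/r)=r\zeta$. Thus $r\zeta\mapsto\psi/r$ is bounded from $L^2(dy)$ to $H^2(dy)$. Since $rG'_\varsigma$ vanishes at both ends, $\mathcal L_\varsigma$ is a bounded skew-adjoint operator plus a compact one. Its spectrum in the open right half-plane therefore consists of isolated eigenvalues of finite multiplicity.

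\begin{lemma}\label{Lgap}
There are $n$, $\beta$ and $\gamma>0$ such that, for every $\varsigma$, the operator $\mathcal L_\varsigma$ has no spectrum with real part $\gamma$, and has an eigenvalue with real part greater than $\gamma$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a first-order system.} Let $\operatorname{Im}c>0$. The equation $\mathcal L_\varsigma\zeta=-inc\,\zeta$ is Rayleigh's equation
$$(\Xi-c)(\psi''+\psi'/r-n^2\psi/r^2)=G'\psi/r .$$
Howard's substitution \cite{Howard}, $\psi=r(\Xi-c)\eta$, turns it into
$$\partial_y(e^{2y}a\,\partial_y\eta)=(n^2-1)e^{2y}a\,\eta,\qquad a=(1-\Xi/c)^2 .$$
Hence $\mathbf Z=(\eta,a\partial_y\eta)$ solves $\partial_y\mathbf Z=(\mathcal A+\mathcal V(\Xi,c))\mathbf Z$, with
$$\mathcal A=\begin{pmatrix}0&1\\n^2-1&-2\end{pmatrix},\qquad
\mathcal V(\Xi,c)=\begin{pmatrix}0&a^{-1}-1\\(n^2-1)(a-1)&0\end{pmatrix}.$$
Eigenfunctions correspond to nonzero solutions $\mathbf Z\in H^1(\R)$; in the converse direction, $r\zeta=-rG'\eta\in L^2(dy)$. The eigenvalues of $\mathcal A$ are $-1\pm n\neq0$, so $\mathcal G=(\partial_y-\mathcal A)^{-1}$ maps $H^{-1/2}$ to $H^{1/2}$. Thus $-inc$ is an eigenvalue if and only if $1-\mathcal G\mathcal V(\Xi_\varsigma,c)$ has a kernel in $H^{1/2}(\R)$.

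\emph{Step 2: homogenization.} Put
$$\mathcal V_\infty(y,c)=\frac1{2\pi}\int_0^{2\pi}\mathcal V(f(e^y)\cos t,c)\,dt .$$
By Lemma \ref{Lprofile}, $\mathcal V(\Xi_\varsigma,c)-\mathcal V_\infty$ is the sum of two terms. One tends to zero uniformly. The other is $O(f(e^y))$ and tends to zero weakly. Now $f(e^y)$ decays exponentially at both ends, and $H^{1/2}$ embeds compactly in $L^2_{\rm loc}$. So the difference tends to zero in the operator norm from $H^{1/2}$ to $H^{-1/2}$. Hence
\begin{equation}\label{hom}
\|\mathcal G\mathcal V(\Xi_\varsigma,c)-\mathcal G\mathcal V_\infty(c)\|_{H^{1/2}\to H^{1/2}}\to0\qquad(\beta\to\infty),
\end{equation}
uniformly in $\varsigma$ and locally uniformly in $c$. The limit is compact and analytic in $c$, and both operators are $O(1/|c|)$ for large $|c|$, uniformly in $\beta$. The set $\Sigma$ of points where $1-\mathcal G\mathcal V_\infty(c)$ is not invertible is therefore bounded, and discrete in the upper half-plane.

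\emph{Step 3: $\Sigma$ is not empty.} Take $c=i\sigma$ and put $g=f(e^y)/\sigma$. The phase averages of $a$ and $a^{-1}$ are $1-g^2/2$ and $(1+g^2)^{-3/2}$. So the limit system is the Euler--Lagrange equation of the form
$$\int_\R e^{2y}\Big[(1+g^2)^{3/2}|\partial_y\eta|^2+(n^2-1)\big(1-\tfrac12g^2\big)|\eta|^2\Big]dy .$$
The associated operator on $L^2(e^{2y}dy)$ has essential spectrum $[n^2,\infty)$, and the bottom of its spectrum is continuous in $\sigma$. The bottom is positive for $\sigma=\max f$. For $\sigma=\frac12\max f$ the weight $1-g^2/2$ is negative on an interval, so the bottom is negative once $n$ is large. Fix such an $n$.

Then zero is an eigenvalue for some $\sigma_*>0$. Since $g$ decays exponentially, the eigenfunction and its derivative are $O(e^{(n-1)y})$ at $-\infty$ and $O(e^{-(n+1)y})$ at $+\infty$. Thus $i\sigma_*\in\Sigma$.

\emph{Step 4: conclusion.} Choose $\sigma_0\in(0,\sigma_*)$ so that $\Sigma$ misses the line $\operatorname{Im}c=\sigma_0$. By \eqref{hom}, for large $\beta$ the operator $1-\mathcal G\mathcal V(\Xi_\varsigma,c)$ is invertible on that line. It also has a uniformly bounded inverse on a small circle around $i\sigma_*$. If it were invertible throughout the enclosed disc, the maximum principle would bound its inverse at $i\sigma_*$ as well, which contradicts \eqref{hom}. So it fails to be invertible somewhere in the disc. By \eqref{hom} it is Fredholm of index zero there, and hence has a kernel. Take $\gamma=n\sigma_0$.
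\end{proof}

\subsection{Viscous instability}
We fix $n,\beta,\gamma$ as in Lemma \ref{Lgap}.

\begin{proposition}\label{P2d}
For all large $A$, the planar Navier--Stokes equations with dissipation $\nu\Lambda^{2\alpha}$, linearized at \eqref{vortex}, have a complex finite-energy solution on $t\ge1$ with $\|\mathbf u(t)\|\ge ct^{A\gamma}$ for some $c>0$.
\end{proposition}

\begin{proof}
We use an indefinite Lyapunov form, as in \cite{DK}. Let $S=\mathcal L_\varsigma-\gamma$, and let $P_\pm$ be its spectral projections for the right and left half-planes. Then $P_+$ is nonzero and has finite rank. Define
$$Q_\varsigma=\int_0^\infty\Big[(e^{-tS}P_+)^*e^{-tS}P_+-(e^{tS}P_-)^*e^{tS}P_-\Big]dt .$$
This operator is continuous and periodic in $\varsigma$, is positive on the range of $P_+$, and satisfies
$$Q_\varsigma S+S^*Q_\varsigma=P_+^*P_++P_-^*P_-\ge\tfrac12 .$$
Since $e^{t\mathcal L_\varsigma}$ is unitary modulo compact operators, $Q_\varsigma=-\frac1{2\gamma}+K_\varsigma$ with $K_\varsigma$ compact.

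We replace $K_\varsigma$ by a close self-adjoint approximation which is smooth and periodic in $\varsigma$, and whose range lies in a fixed finite-dimensional subspace of $C_c^\infty\cap L^2_n$. As $\mathcal L_\varsigma$ is bounded, we retain
$$2\operatorname{Re}(Q_\varsigma\mathcal L_\varsigma\zeta,\zeta)\ge2\gamma(Q_\varsigma\zeta,\zeta)+\tfrac14\|\zeta\|^2 ,$$
and $(Q_0\zeta_0,\zeta_0)>0$ for some $\zeta_0\in C_c^\infty\cap L^2_n$. The velocity of $\zeta_0$ has finite energy.

Write the linearized vorticity as $t^{-1/(2\alpha)}\zeta(X,\tau)$, with $X=x/(\beta t^{1/(2\alpha)})$ and $\tau=\log t$. Then
$$\partial_\tau\zeta=A\mathcal L_\varsigma\zeta-\nu\beta^{-2\alpha}\Lambda^{2\alpha}\zeta+\tfrac1{2\alpha}(1+X\cdot\nabla)\zeta,\qquad\varsigma=-\tfrac{\beta\tau}{2\alpha},$$
and we take $\zeta(0)=\zeta_0$. We now differentiate $(Q_\varsigma\zeta,\zeta)$. In the part $-\frac1{2\gamma}\|\zeta\|^2$, the drift is skew-adjoint and the viscosity has a favorable sign. In the part $(K_\varsigma\zeta,\zeta)$, the drift, the viscosity and $\partial_\tau K_\varsigma$ contribute $O(\|\zeta\|^2)$, uniformly in $A$. Hence
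$$\frac d{d\tau}(Q_\varsigma\zeta,\zeta)\ge2A\gamma(Q_\varsigma\zeta,\zeta)+\big(\tfrac A4-C\big)\|\zeta\|^2 .$$
For $A\ge4C$ we obtain $(K_\varsigma\zeta,\zeta)\ge(Q_\varsigma\zeta,\zeta)\gtrsim t^{2A\gamma}$. The left side involves only pairings of $\zeta$ with fixed test functions. It is therefore $\lesssim t^{-1/\alpha}\|\mathbf u(t)\|^2$.
\end{proof}

\section{Instability in three dimensions}\label{S5}
The vortex \eqref{vortex} has infinite energy. We now confine each of its scales to a horizontal slab, and show that the instability survives if the slabs are thick enough.

\subsection{The background flow}
Put
$$\lambda=e^{2\pi/\beta},\qquad\mu=\lambda^{2\alpha+1},\qquad N_j=\lambda^j,\qquad I_*=[1,\lambda^{2\alpha}].$$
Fix a real radial $\varrho\in C_c^\infty(\R^2\setminus\{0\})$ with $\sum_{j\in\Z}\varrho(k/N_j)=1$. Fix also a real Schwartz function $\chi(z)$ with $\chi(0)=1$ and compactly supported Fourier transform. Let $\Phi(x)$ have as Fourier transform $\varrho(k)$ times \eqref{vortex} at $t=0$.

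For $\delta\in[0,1]$, let $V^\delta$ solve $\partial_tV+\delta\mathcal W\partial_zV+\nu\Lambda^{2\alpha}V=0$ on $\R^3$, with data $w=0$ and $\phi=\Phi(x)\chi(z)$. It is radial in $x$, and its Fourier support is a fixed compact subset of $\{k\ne0\}$. Its Schwartz seminorms are $O(e^{-ct})$, uniformly in $\delta$. Define
$$V_j^\delta(x,z,t)=N_j^{2\alpha-1}V^\delta(N_jx,N_j^{2\alpha+1}z,N_j^{2\alpha}t),\qquad U^\delta=\sum_{j\in\Z}V^\delta_j .$$
For $t\in I_*$, the series for $\vec U^\delta$ and for its derivatives converge uniformly. Thus $\vec U^\delta$ vanishes at infinity, and $\vec U^\delta\to\vec U^0$ uniformly as $\delta\to0$. The flow $U^\delta$ is invariant under \eqref{scaling} with $N=\lambda$. The flow $U^0$ has $w=0$, and its restriction to $z=0$ is the vortex \eqref{vortex}.

Consider the linear equation
\begin{equation}\label{lin}
\partial_tv+\delta\mathcal W\partial_zv+\nu\Lambda^{2\alpha}v+2B(U,v)=0,\qquad t\in I_* .
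\end{equation}
By \eqref{Bbound} and $\alpha\ge1$, it is well-posed in $L^2$. The bounds for $v$ in $C(I_*;L^2)$ and for $\Lambda^\alpha v$ in $L^2$ depend only on $\|\vec U\|_\infty$. Let
$$\mathsf Rf(x,z)=\lambda\mu^{1/2}f(\lambda x,\mu z),$$
which is unitary on $L^2(\R^3)$. The \emph{period map} of \eqref{lin} is $M:v(1)\mapsto\mathsf Rv(\lambda^{2\alpha})$. We write $M=F+C$, where $F$ is the period map for $U=0$, so that $\|F\|\le1$. For $U=U^\delta$ we write $M^\delta=F^\delta+C^\delta$. By self-similarity, $(M^\delta)^lv(1)=\mathsf R^lv(\lambda^{2\alpha l})$.

We also consider \eqref{lin} on periodic boxes centered at the origin. Functions on a box with zero horizontal mean are extended by zero, and so form a subspace of $L^2(\R^3)$. The period map is defined to be zero on its orthogonal complement.

\begin{lemma}\label{Lconv}
Let $\Omega_n$ be as in Lemma \ref{Lcomp}, and let $\delta_n\to\delta$. Let $M_n=F_n+C_n$ be the period map on $\Omega_n$ for $\delta_n$ and $U_n$, and let $M=F+C$ be the one on $\R^3$ for $\delta$ and $U$. Assume that $\vec U$ is bounded and vanishes at infinity uniformly in $t$, and that $\sup_{I_*\times\Omega_n}|\vec U_n-\vec U|\to0$.

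Then $F_n\to F$ and $F_n^*\to F^*$ strongly. Moreover, $f_n\rightharpoonup f$ implies $C_nf_n\to Cf$, provided that either $\delta>0$, or $\Omega_n=\R^3$ and $\|\partial_zf_n\|+\|\partial_z\vec U_n\|_\infty$ is bounded.
\end{lemma}

\begin{proof}
Call $\psi$ a test function if $\hat\psi\in C_c^\infty(\{k\ne0\})$. Test functions are dense in $L^2(\R^3)$ and are preserved by all the multipliers involved. Periodization commutes with these multipliers, and the periodization of $\psi$, restricted to $\Omega_n$, tends to $\psi$ in $L^2$. Hence the free propagators and their adjoints converge strongly. So do the Duhamel operators $G\mapsto\mathcal I\mathcal DG$, which are uniformly bounded from $L^2(I_*\times\R^3)$ to $C(I_*;L^2)$.

Let $v_n$ be the solution with datum $f_n$. Under the second alternative, $\partial_zv_n$ is bounded in $L^\infty(I_*;L^2)$. In either case, Lemma \ref{Lcomp} applies to $w_n\mp b_n$ and to their Riesz transforms. Along a subsequence, $v_n\rightharpoonup v$ and $\vec v_n\to\vec v$ in $L^2_{\rm loc}$. Since $\vec U$ vanishes at infinity,
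$$\vec U_n\otimes\vec v_n\to\vec U\otimes\vec v\quad\text{strongly in }L^2(I_*\times\R^3).$$
The Duhamel term therefore converges strongly, and $v$ solves the limit equation with datum $f$. The Duhamel term at the final time, after applying $\mathsf R$, is $C_nf_n$. Since the limit is unique, the whole sequence converges.
\end{proof}

\subsection{Thick slabs}
\begin{proposition}\label{P3d}
There are $A$ and $\delta>0$ such that $M^\delta$ has spectral radius greater than $\lambda^{s_c+1}$ on $L^2(\R^3)$.
\end{proposition}

\begin{proof}
The growing planar solution lives on the plane $z=0$, so we first work in a space that contains measures in $z$. For $a>0$, let $\mathcal H_a$ be the Hilbert space with norm $\|e^{-a|m|^{1/2}}\hat f(k,m)\|$.

The block $V_j^\delta$ has vertical frequencies $|m|\lesssim N_j^{2\alpha+1}$, and $|m|^{1/2}$ is subadditive. For $t\in I_*$, multiplication by $\vec V_j^\delta$ therefore has norm on $\mathcal H_a$ at most a constant times
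$$N_j^{2\alpha-1}\exp\big(CaN_j^{\alpha+1/2}-cN_j^{2\alpha}\big).$$
This is summable over $j\in\Z$. So \eqref{lin} is well-posed in every $\mathcal H_a$, uniformly in $\delta$. Since $\|\mathsf Rf\|_{\mathcal H_1}=\|f\|_{\mathcal H_{\sqrt\mu}}$, the operators $C^\delta$ are uniformly bounded from $\mathcal H_{\sqrt\mu}$ to $\mathcal H_1$. If $\Pi_K$ is the projection onto $|m|\le K$, then
$$\|C^\delta(1-\Pi_K)\|_{\mathcal H_1\to\mathcal H_1}\lesssim e^{-(\sqrt\mu-1)\sqrt K}.$$

Let $\delta_n\downarrow0$ and $f_n\rightharpoonup f$ in $\mathcal H_1$. Lemma \ref{Lconv} gives $C^{\delta_n}\Pi_Kf_n\to C^0\Pi_Kf$ for each $K$. Hence $C^{\delta_n}f_n\to C^0f$ in $\mathcal H_1$. Also, $F^\delta$ is $\mathsf R$ composed with a multiplier of norm at most one that is pointwise continuous in $\delta$. Thus $M^{\delta_n}$ and $M^0$ satisfy \eqref{H} on $\mathcal H_1$.

Let $\mathfrak d\in\mathcal S'(\R)$ be the Dirac mass at $z=0$. Let $g(t)=(0,b(t))$ correspond to the planar solution of Proposition \ref{P2d}. Then $g(x,t)\mathfrak d(z)$ belongs to $\mathcal H_1$ and solves \eqref{lin} with $\delta=0$ and $U=U^0$. Consequently
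$$\|(M^0)^l(g(1)\mathfrak d)\|_{\mathcal H_1}\gtrsim\mu^{-l/2}\lambda^{2\alpha A\gamma l}.$$
Fix $A$ so large that the spectral radius of $M^0$ on $\mathcal H_1$ exceeds $\lambda^{s_c+2}$. Choose $\rho\in(\lambda^{s_c+1},\lambda^{s_c+2})$ as in Lemma \ref{Ldich}; then $P\ne0$.

We apply that lemma with $g_i=0$, $e\neq0$, and all indices equal to one large $n$. With $\delta=\delta_n$, it gives $(M^\delta)^iv_i=v_0\ne0$ and $\|v_i\|_{\mathcal H_1}\lesssim\rho^{-i}$. So $M^\delta$ has spectral radius at least $\rho$ on $\mathcal H_1$. Its essential spectral radius is at most $1+\|C^\delta-C^0\|$, which is less than $\rho$ for large $n$. Hence there is a nonzero bounded functional $\varphi$ on $\mathcal H_1$ with $\varphi\circ M^\delta=\xi\varphi$ and $|\xi|\ge\rho$. As $L^2$ embeds densely in $\mathcal H_1$, the restriction of $\varphi$ to $L^2$ is bounded and nonzero. Thus $\xi$ lies in the spectrum of $M^\delta$ on $L^2$.
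\end{proof}

We fix these values of $A$ and $\delta$, and stretch the vertical variable by setting
$$V_j(x,z,t)=V_j^\delta(x,\delta z,t),\qquad U=\sum_{j\in\Z}V_j .$$
Each $V_j$ solves the linear part of \eqref{veq}. The period map $M$ for $U$, with wave coefficient $1$, is unitarily equivalent to $M^\delta$. Note that
\begin{equation}\label{Vj}
\|\nabla_h^l\vec V_j(t)\|\lesssim N_j^{l-s_c}e^{-cN_j^{2\alpha}t},\qquad B(V_i,V_j)=0 .
\end{equation}
The second identity holds because $B$ vanishes on fields whose $w$ and $\phi$ are radial in $x$.

\section{Non-uniqueness}\label{S6}
We center $\Omega$ at the origin and write $\Per$ for periodization. Let $U^{\rm sm}$ solve the linear part of \eqref{veq}, starting from an arbitrary real trigonometric polynomial with zero horizontal mean. For $j_0\ge0$, put
$$\mathcal U=U^{\rm sm}+\sum_{j\ge j_0}\Per V_j,\qquad v_0=\mathcal U(0).$$
The datum $v_0$ is smooth away from the origin. For $s<s_c$, it differs from $U^{\rm sm}(0)$ by $O(N_{j_0}^{s-s_c})$ in $H^s_h$. Such data are therefore dense in $H^s_h$.

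Being a linear solution with $L^2$ datum, $\mathcal U$ belongs to $Y^0([0,1])$, and to $Y^2([\tau,1])$ for $\tau>0$. By Bernstein's inequality, $\Per\vec V_j$ has norm $O(N_j^{-3/2})$ in $L^2_{t,z}L^\infty_h$, so $\vec{\mathcal U}$ belongs to that space too. From now on, constants may depend on $\mathcal U$ and $\theta_0$.

We look for solutions $\mathcal U+v$ with $v(0)=0$. The equation for $v$ is
\begin{gather}
\partial_tv+\mathcal W\partial_zv+\nu\Lambda^{2\alpha}v+2B(\mathcal U,v)=G,\label{pert}\\
G=-B(\mathcal U,\mathcal U)-B(v,v)+(\Gamma\theta[\mathcal U+v],0).\label{source}
\end{gather}

\subsection{The linear problem}
Let $t_j=N_j^{-2\alpha}$ and $I_j=[t_j,t_{j-1}]$. The scaling \eqref{scaling} with $N=N_j^{-1}$ takes $I_j$ to $I_*$, and takes $\Omega$ to the box $\Omega_j$ with sides $LN_j$, $LN_j$, $N_j^{2\alpha+1}$. It takes $\mathcal U$ to
$$\sum_{i\ge j_0-j}\Per_{\Omega_j}V_i+O(N_j^{1-2\alpha}).$$
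The $i$-th term is $O(N_i^{2\alpha-1}e^{-cN_i^{2\alpha}})$ uniformly in $j$. For fixed $i$, its difference from $V_i$ tends to zero uniformly on $I_*\times\Omega_j$. The same is true of the velocities. By Lemma \ref{Lconv}, the corresponding period maps $M_j$ and their limit $M$ satisfy \eqref{H} on $L^2(\R^3)$.

Choose $q\in(s_c,s_c+\frac14)$ such that $M$ has no spectrum of modulus $\rho=\lambda^q$. By Proposition \ref{P3d}, the projection $P$ of Lemma \ref{Ldich} is not zero. All these operators commute with complex conjugation, so the space $\mathcal E$ of real elements of the range of $P$ is nontrivial.

Let $J$ be large and put $T=t_J$. Define
$$\|v\|_{[j]}=\|\la\Lambda/N_j\ra^2v\|_{Y^0(I_j)},\qquad\|G\|_{(j)}=N_j^{-\alpha}\|\la\Lambda/N_j\ra G\|_{L^2(I_j\times\Omega)},$$
$$\tn v=\sup_{j>J}N_j^q\|v\|_{[j]},\qquad\tn G_*=\sup_{j>J}N_j^q\|G\|_{(j)} .$$

\begin{lemma}\label{Llin}
There is $K$ such that the following holds for all large $J$. For $e\in\mathcal E$ and real $G$ with $\tn G_*<\infty$, equation \eqref{pert} has a real solution $v=\mathcal S(e,G)$ on $(0,T]$, linear in $(e,G)$, with
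$$\tn v\le K(\|e\|+\tn G_*),\qquad P\,\mathsf R^{-J}v(T)=N_J^{-q}e .$$
\end{lemma}

\begin{proof}
On $I_{j+1}\cup I_j$ we have $|\nabla_h^l\vec{\mathcal U}|\lesssim N_j^{2\alpha-1+l}$. So the energy estimate for \eqref{pert} on this interval is uniform in $j$. A function $v$ solves \eqref{pert} on $(0,T]$ exactly when it does so on each $I_j$ and
$$\mathsf R^{-(j-1)}v(t_{j-1})=M_j\mathsf R^{-j}v(t_j)+g_j\qquad(j>J).$$
Here $g_j$ is the rescaled value at $t_{j-1}$ of the solution that starts from zero at $t_j$, and $\|g_j\|\lesssim\|G\|_{(j)}$. Lemma \ref{Ldich}, with $n_i=J+i$, provides a solution with the required value of $P\mathsf R^{-J}v(T)$ and with
$$\sup_{j\ge J}N_j^q\|v(t_j)\|\lesssim\|e\|+\tn G_* .$$
The uniqueness in that lemma shows that $v$ is real and linear in $(e,G)$.

It remains to prove that $\|v\|_{[j]}\lesssim m_j:=\|v(t_{j+1})\|+\|G\|_{(j+1)}+\|G\|_{(j)}$. Write $N=N_j$ and $\Lambda_j=\la\Lambda/N\ra$. On $I_{j+1}\cup I_j$,
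$$\|\Lambda_j^lB(\mathcal U,v)\|\lesssim N^{2\alpha}\|\Lambda_j^{l+1}v\|\qquad(l=0,1),$$
and the energy estimate gives $N^\alpha\|\Lambda_jv\|_{L^2_{t,x,z}}\lesssim m_j$.

Multiply $\Lambda_j^\alpha v$ by a cut-off in time that vanishes at $t_{j+1}$ and equals one from the midpoint of $I_{j+1}$ on. Then \eqref{duh2} gives $N^\alpha\|\Lambda_j^2v\|_{L^2_{t,x,z}}\lesssim m_j$ after that midpoint. A second cut-off, and \eqref{duh2} applied to $\Lambda_j^{1+\alpha}v$, give $\|v\|_{[j]}\lesssim m_j$.
\end{proof}

\subsection{The source terms}
We estimate the three terms of \eqref{source}.

\subsubsection{The quadratic term}
By \eqref{tri3}, $\|B(v,v')\|_{(j)}\lesssim N_j^{s_c}\|v\|_{[j]}\|v'\|_{[j]}$. Hence
\begin{equation}\label{s1}
\tn{B(v,v')}_*\lesssim N_J^{s_c-q}\,\tn v\,\tn{v'} .
\end{equation}

\subsubsection{The error of the background}
By \eqref{Vj}, $B(\mathcal U,\mathcal U)=\mathcal D\mathbf E$, where
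$$\mathbf E=\vec{\mathcal U}\otimes\vec{\mathcal U}-\sum_{i,i'\ge j_0}\Per(\vec V_i\otimes\vec V_{i'}).$$
The blocks decay faster than any power of $N_i$ outside $\Omega$. So on $\Omega$ we have
$$\vec{\mathcal U}=\sum_{i\ge j_0}\vec V_i+\mathbf r,\qquad
\mathbf E=\sum_{i\ge j_0}(\vec V_i\otimes\mathbf r+\mathbf r\otimes\vec V_i)+\mathbf r',$$
where $\mathbf r$, $\mathbf r'$ and all their spatial derivatives are bounded uniformly in $t\ge0$. By \eqref{Vj}, for $t\in I_j$,
$$\|\nabla_h\mathbf E\|+N_j^{-1}\|\nabla_h^2\mathbf E\|\lesssim j+N_j^{1-s_c}.$$
Since $2\alpha-s_c\ge\frac12$ and $2\alpha-1\ge1$, it follows that
$$\|B(\mathcal U,\mathcal U)\|_{(j)}\lesssim N_j^{-2\alpha}(j+N_j^{1-s_c})\lesssim N_j^{-s_c-1/3}.$$
Hence
\begin{equation}\label{s2}
\tn{B(\mathcal U,\mathcal U)}_*\lesssim N_J^{-1/12}.
\end{equation}

\subsubsection{The buoyancy}
We have $\la k/N\ra\lesssim1+(|k|/N)^\alpha$, so $\|(\theta,0)\|_{(j)}\lesssim N_j^{-2\alpha}\|\theta\|_E$. Also $q<\frac74\le2\alpha-\frac14$. The Sobolev inequality in $x$ gives
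$$\|\vec v\|_{L^2((0,T)\times(0,1);L^\infty_h)}\lesssim\sum_{j>J}N_j^{1-\alpha}\|v\|_{[j]}\lesssim\tn v .$$
Thus Lemma \ref{Ltheta} applies on $[0,T]$, and
\begin{equation}\label{s3}
\begin{aligned}
\tn{(\theta[\mathcal U+v],0)}_*&\lesssim N_J^{-1/4},\\
\tn{(\theta[\mathcal U+v]-\theta[\mathcal U+v'],0)}_*&\lesssim N_J^{-1/4}\,\tn{v-v'} .
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
Let $e\in\mathcal E$ with $\|e\|\le1/(2K)$, and consider the map $v\mapsto\mathcal S(e,G)$ with $G$ given by \eqref{source}. By Lemma \ref{Llin} and \eqref{s1}--\eqref{s3}, it is a contraction of the ball $\tn v\le1$ once $J$ is large. The choice of $J$ does not depend on $e$. Let $v^e$ be the fixed point.

Since $\sum_j\|v^e\|_{[j]}<\infty$, we have $v^e(t)\to0$ in $L^2$ as $t\to0$, and $v^e\in Y^0([0,T])$. Also $v^e\in Y^2([\tau,T])$ for $\tau>0$. Thus $\mathcal U+v^e$ and $\theta[\mathcal U+v^e]$ form a solution of class $Y^0$ with data $(v_0,\theta_0)$.

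Theorem \ref{T1}(ii), with $s=7/4$, gives the energy identity on $[\tau,t]$. Letting $\tau\to0$, we obtain \eqref{energy}. Finally, $P\mathsf R^{-J}v^e(T)=N_J^{-q}e$, so different values of $e$ give different solutions. \qed

\begin{remark}
By the uniqueness in Theorem \ref{T1}, any two of these solutions differ at every time $t\in(0,T]$.
\end{remark}

\subsection{Proof of Corollary \ref{C}}
Here $\theta\equiv0$. Let $0<\tau<T-T'$. By Theorem \ref{T1}(ii) with $s=7/4$, there is a trigonometric polynomial whose solution $v'$ exists on $[0,T']$ and stays within $\tau$ of $v(\tau+\cdot)$ in $L^2$. Comparing $v'$ with its translates in $z$, as in section \ref{S3}, we find that $\partial_zv'\in L^2(0,T';H_h^{11/4})$. In particular, $\nabla_h\vec v'\in L^2(0,T';L^\infty(\Omega))$.

By \cite{CGT}, the system with $\epsilon^2\partial_{zz}\phi$ added to the right side of \eqref{m2} has a unique global strong solution for all $H^1$ data with zero horizontal mean. Let $v^\epsilon$ be the one with the same datum as $v'$. The energy estimate for the difference gives
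$$\frac d{dt}\|v^\epsilon-v'\|^2\lesssim\|\nabla_h\vec v'\|_\infty\|v^\epsilon-v'\|^2+\epsilon^2\|\partial_z\phi'\|^2 .$$
Hence $v^\epsilon\to v'$ in $C([0,T'];L^2)$ as $\epsilon\to0$. Since $v$ is uniformly continuous with values in $L^2$, a diagonal choice of $\tau$ and $\epsilon$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}, Ann. of Math. 196 (2022), 415--455.
\bibitem{AGKR} D. Albritton, J. Guillod, M. Korobkov and X. Ren, \emph{Forward self-similar solutions to the 2D Navier--Stokes equations}, arXiv:2601.03161.
\bibitem{BFY} L. Belenkaya, S. Friedlander and V. Yudovich, \emph{The unstable spectrum of oscillating shear flows}, SIAM J. Appl. Math. 59 (1999), 1701--1715.
\bibitem{BCL} Buckmaster, Coiculescu and Li, as reported in \emph{The stability and uniqueness of the power-law vortex}, arXiv:2612.10078.
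\bibitem{CGT1} C. Cao, Y. Guo and E. S. Titi, \emph{Global strong solutions for the three-dimensional Hasegawa--Mima model with partial dissipation}, arXiv:1801.02327.
\bibitem{CGT} C. Cao, Y. Guo and E. S. Titi, \emph{Global regularity for a rapidly rotating constrained convection model of tall columnar structure with weak dissipation}, arXiv:1810.03596.
\bibitem{CGT2} C. Cao, Y. Guo and E. S. Titi, \emph{Global well-posedness for a rapidly rotating convection model of tall columnar structure in the limit of infinite Prandtl number}, J. Evol. Equ. 21 (2021).
\bibitem{CGT3} C. Cao, Y. Guo and E. S. Titi, \emph{Analysis of a three-dimensional rapidly rotating convection model without thermal diffusion}, arXiv:2507.16143.
\bibitem{DK} Ju. L. Daleckii and M. G. Krein, \emph{Stability of Solutions of Differential Equations in Banach Space}, Amer. Math. Soc., 1974.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.
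\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song and W. Zhang, \emph{A viscous cascade construction of nonunique Leray--Hopf solutions to the unforced 3D Navier--Stokes equations}, arXiv:2611.06117.
\bibitem{HWY} T. Y. Hou, Y. Wang and C. Yang, \emph{Nonuniqueness of Leray--Hopf solutions to the unforced incompressible 3D Navier--Stokes equation}, arXiv:2509.25116.
\bibitem{Howard} L. N. Howard, \emph{Note on a paper of John W. Miles}, J. Fluid Mech. 10 (1961), 509--512.
\bibitem{JS} H. Jia and V. \v Sver\'ak, \emph{Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. 268 (2015), 3734--3766.
\bibitem{JK} K. Julien and E. Knobloch, \emph{Reduced models for fluid flows with strong constraints}, J. Math. Phys. 48 (2007), 065405.
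\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.
\bibitem{MS} L. D. Meshalkin and Ya. G. Sinai, \emph{Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid}, J. Appl. Math. Mech. 25 (1961), 1700--1705.
\bibitem{SJKW} M. Sprague, K. Julien, E. Knobloch and J. Werne, \emph{Numerical simulation of an asymptotically reduced system for rotationally constrained convection}, J. Fluid Mech. 551 (2006), 141--174.
\bibitem{Tartar} L. Tartar, \emph{Some existence theorems for semilinear hyperbolic systems in one space variable}, MRC Technical Summary Report 2164, University of Wisconsin, 1981.
\bibitem{Vishik} M. Vishik, \emph{Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Parts I and II}, arXiv:1805.09426 and arXiv:1805.09440.
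\bibitem{Waleffe} F. Waleffe, \emph{The nature of triad interactions in homogeneous turbulence}, Phys. Fluids A 4 (1992), 350--363.
\end{thebibliography}

\end{document}
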